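# Achieving Optimal Heisenberg Scaling in the Tavis–Cummings Model at a Finite Correction Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms that share a cavity mode become entangled with it, which limits the quantum Fisher information (QFI) they collect about their detuning. Periodic majority-vote correction is known, in a many-photon approximation, to keep the QFI of $s$ atoms near $s^2t^2$ for a limited time. We remove both the approximation and the time limit, using a phase gate that undoes the entanglement exactly. We then determine the largest long-time value of $\mathrm{QFI}/t^2$ over all adaptive protocols that act on the atoms at intervals of at least $\epsilon$. For a lossless cavity it does not depend on the initial field. It equals $s^2[1-g^2\epsilon^2/6+o(\epsilon^2)]$ for fast control, where $g$ is the coupling, and $s^2[1-(4+o(1))/\ln s]$ for many atoms at any fixed $\epsilon$. For a leaky cavity it is exactly $\lfloor s/2\rfloor^2$, whatever the leakage and correction rates.

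## I. Introduction

A frequency shared by $s$ two-level atoms can be measured in a time $t$ with a QFI of at most $s^2t^2$. This is the Heisenberg limit, and isolated atoms reach it in a Greenberger–Horne–Zeilinger (GHZ) state [1]. Noise usually destroys the quadratic scaling. Quantum error correction (QEC) can restore it [2], and for Markovian noise with arbitrarily fast control it is known exactly when this is possible [3].

A cavity mode, however, has memory, and corrections have a finite rate. Hu, Pang and Jordan [4] studied this situation in the Tavis–Cummings model. Assuming many more photons than atoms, they found that periodic majority voting sustains Heisenberg scaling for a time that grows with the correction rate. Shettell *et al.* [5] found a similar finite lifetime under Markovian noise.

For environments with memory, criteria for Heisenberg scaling are now available in the limit of infinitely fast control [6–9]. Shravan and Thurtell [9] also proved, for bounded Hamiltonians, that the QFI converges to this limit at order $\epsilon$ or $\epsilon^2$ in the control interval. Mann *et al.* [7] showed that recurrences give $\limsup \mathrm{QFI}/t^2>0$ for a closed finite environment. These results do not identify the best precision at a fixed control rate and arbitrarily long times.

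In this paper we solve that problem for the fully quantized Tavis–Cummings model.

- For a GHZ state and a Fock-state field, we give an explicit periodic correction whose QFI stays close to $s^2t^2$ after any number of rounds (Theorem 1).
- For a lossless cavity in any state, we find the optimal long-time value of $\mathrm{QFI}/t^2$ (Theorem 2). For many atoms it approaches the full Heisenberg limit, however slow the control (Theorem 3).
- For a leaky cavity, we show that Heisenberg scaling in both $s$ and $t$ survives, with optimal coefficient $\lfloor s/2\rfloor^2$ (Theorem 4).

Our correction extends the resonant phase-kick echo of Refs. [10] to arbitrary detuning. Other borrowed tools are credited where they are used.

## II. Formulation of the Problem

Let $J_z=\frac12\sum_i\sigma_z^{(i)}$ and $J_+=J_-^\dagger=\sum_i|{\uparrow}\rangle\langle{\downarrow}|_i$. The operator $K=s/2-J_z$ counts the atoms in the ground state, and $\hat n=a^\dagger a$ counts the photons. We set $\hbar=1$ and work in the frame rotating at the known cavity frequency. Up to a constant, the Hamiltonian [11] and the master equation are

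$$H=-\delta K+g(aJ_++a^\dagger J_-),\qquad \dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa\big(a\rho a^\dagger-\tfrac12\{\hat n,\rho\}\big).\tag{1}$$

The coupling $g>0$ and the leakage rate $\kappa\ge0$ are known, and the detuning $\delta$ is to be measured. Until Sec. V we take $\kappa=0$, as in Ref. [4], and write $U(u)=e^{-iuH}$.

**Protocols.** The cavity starts in a given state, independent of $\delta$, and is never accessed directly. A protocol prepares the atoms and any finite number of noiseless ancillas at time $0$, and measures them at time $t$. In between, it applies arbitrary instantaneous operations to them, including measurement and feedback. These intermediate operations occur at prescribed times that are at least $\epsilon$ apart. Periodic QEC is a special case.

As usual in local estimation, the operations may depend on a prior value $\delta_0$. The QFI $\mathcal F$ and all derivatives $\partial=\partial_\delta$ are evaluated at $\delta=\delta_0$. We write $\mathcal F_\epsilon(t)$ for the supremum of $\mathcal F$ over all protocols.

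**Sectors.** Let $J$ be the operator whose eigenvalue is the total spin $j$. The Hamiltonian conserves the spin multiplet and the nonnegative integer

$$R=\hat n+J_z+J .$$

Fix a multiplet and a value $R=r$, and put $q=\min(r,2j)$ and $p=|r-2j|$. This *sector* has the basis $|k\rangle=|j,\,m=q-j-k\rangle\otimes|r-q+k\rangle$ with $k=0,\dots,q$. In this basis

$$H=-\delta K+gT,\qquad T=\sum_{k=0}^{q-1}w_k\big(|k+1\rangle\langle k|+|k\rangle\langle k+1|\big),\qquad w_k^2=(k+1)(k+1+p)(q-k).\tag{2}$$

Moreover $K=K_0+k$, where $K_0=s/2+j-q\ge(s-q)/2$. The integer $K_0$ vanishes exactly when $q=s$.

**Bounds on the QFI.** We use two standard inequalities [12,13]:

$$|\partial\langle Y\rangle|\;\le\;\sqrt{\mathcal F}\;\le\;2\,\|(\partial-ih)\Psi\|.\tag{3}$$

Here $Y$ is any accessible observable with $\|Y\|\le1$, $\Psi$ is a purification of the final state, and $h$ is any Hermitian operator on the purifying system.

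For $\kappa=0$, a protocol whose operations have been purified is a unitary $W$, and Duhamel's formula gives $\partial W=iWA$. The operator $A$ is the time integral of $K$ in the Heisenberg picture, so $0\le A\le st$.

Our lossless protocols are interferometers. At a time $t_0$, a flag qubit is prepared in $(|0\rangle+|1\rangle)/\sqrt2$, while everything else is in a purified state $\psi$ with $\|\partial\psi\|\le st_0$. If the flag is $b$, the later evolution is $W_b$, with generator $A_b$. Finally we measure the flag, for which $\langle\sigma_y\rangle=\operatorname{Im}\langle W_0\psi|W_1\psi\rangle$.

The derivative of this overlap is $i\langle W_0\psi|W_1A_1\psi\rangle-i\langle W_0A_0\psi|W_1\psi\rangle$, up to a term of modulus at most $2st_0$. Equation (3) therefore gives

$$\sqrt{\mathcal F}\;\ge\;\langle A_0\rangle_\psi-\langle A_1\rangle_\psi-2st\,\|W_0\psi-W_1\psi\|-2st_0 .\tag{4}$$

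## III. Exact Solution – Fock State

### A. Derivation

**The correction.** Let $\phi$ be a unit vector with real components in one sector, and fix an interval $\tau$. Since $H$ is real, $U(-\tau/2)\phi$ is the complex conjugate of $U(\tau/2)\phi$.

Distinct basis vectors of a sector have distinct values of $K$, so this conjugation can be carried out on the atoms alone. Let $\theta(K)$ be the phase of the component of $U(\tau/2)\phi$ with a given $K$, computed at $\delta_0$, and set it to zero if that component vanishes. The gate $P_\phi=e^{-2i\theta(K)}$ satisfies

$$P_\phi\,U(\tau/2)\,\phi=U(-\tau/2)\,\phi .\tag{5}$$

The gate does not disentangle the atoms at once. It makes the next half interval of free evolution do so. Repeated with period $\tau$, it produces an exactly periodic orbit through $\phi$. The mean of $K$ over this orbit is $\langle\phi|\bar K_\tau|\phi\rangle$, where

$$\bar K_\tau=\frac1\tau\int_{-\tau/2}^{\tau/2}U(u)^\dagger K\,U(u)\,du .\tag{6}$$

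**The protocol.** Let the cavity start in $|n\rangle$, and put $\phi_0=|{\downarrow}\rangle^{\otimes s}|n\rangle$ and $\phi_1=|{\uparrow}\rangle^{\otimes s}|n\rangle$. Take $\tau=\epsilon$ and $t=m\epsilon$ with $m$ a positive integer.

1. Start from $\psi=\phi_0$ and flip all atoms if the flag is $1$. This creates a GHZ state.
2. At the times $\epsilon/2,\,3\epsilon/2,\dots,\,t-\epsilon/2$, apply $P_{\phi_b}$ controlled by the flag $b$.
3. At time $t$, undo the flips and measure the flag.

By Eq. (5), $W_0\psi=W_1\psi=\psi$. Let $d_b$ be the mean number of wrongly flipped atoms on the orbit of $\phi_b$. Then $\langle A_0\rangle=(s-d_0)t$ and $\langle A_1\rangle=d_1t$, and Eq. (4) gives $\sqrt{\mathcal F}\ge(s-d_0-d_1)t$.

**The number of flipped atoms.** Put $G=g\sqrt s$. The equation of motion gives $|d\langle K\rangle/du|\le2g|\langle a^\dagger J_-\rangle|$. For $j=s/2$ we also have

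$$J_-J_+=K(s-K+1)\le sK,\qquad J_+J_-=(s-K)(K+1)\le s(s-K).$$

In the state $U(u)\phi_1$, let $x=\langle K\rangle$, so that $\langle aa^\dagger\rangle=n+1+x$. The Cauchy–Schwarz inequality gives $|\dot x|\le2G\sqrt{x(n+1+x)}$. Since $x(0)=0$, it follows that $x\le(n+1)\sinh^2Gu$.

In the state $U(u)\phi_0$, let $y=\langle s-K\rangle$. Now $\langle a^\dagger a\rangle\le n$, so $|\dot y|\le2G\sqrt{ny}$ and $y\le nG^2u^2\le n\sinh^2Gu$.

Averaging over $|u|\le\epsilon/2$ gives

$$d_0+d_1\le d:=\Big(n+\frac12\Big)\Big(\frac{\sinh G\epsilon}{G\epsilon}-1\Big).\tag{7}$$

For $G\epsilon\le1$, the last factor is at most $(\sinh1-1)G^2\epsilon^2<\frac2{11}G^2\epsilon^2$.

### B. Results

**Theorem 1.** *Let $\kappa=0$ and let the cavity start in $|n\rangle$. For all $s$, $n$, $\delta_0$ and $\epsilon$, the protocol above has $\sqrt{\mathcal F}\ge(s-d)t$ at every time $t=m\epsilon$. In particular, if $g\sqrt s\,\epsilon\le1$, then*

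$$\sqrt{\mathcal F}\;\ge\;st\Big[1-\frac{(2n+1)g^2\epsilon^2}{11}\Big].\tag{8}$$

The bracket does not depend on $t$, and no relation between $n$ and $s$ is assumed. For $s=3$, $n=100$ and $g\epsilon=0.005$, values comparable to those of Ref. [4], it gives $\mathcal F\ge0.999\times9t^2$ after any number of rounds.

### C. Discussion on the Generalized Cases

**Imperfect prior value.** Let $\Delta=\delta-\delta_0$ be arbitrary. Duhamel's formula, with $K^2\le sK$ and $(s-K)^2\le s(s-K)$, gives

$$\|W_1\psi-\psi\|\le|\Delta|t\sqrt{sd_1},\qquad\|W_0\psi-e^{i\Delta st}\psi\|\le|\Delta|t\sqrt{sd_0}.$$

Therefore

$$\big|\langle W_0\psi|W_1\psi\rangle-e^{-i\Delta st}\big|\le|\Delta|\,st\,\sqrt{2d/s}.\tag{9}$$

For $d\ll s$, the signal follows the ideal GHZ fringe throughout $|\Delta|st\le\pi$. The protocol then needs no more prior knowledge than a noiseless GHZ measurement needs to be unambiguous.

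**Resonance.** At $\delta_0=0$ the parity $(-1)^K$ anticommutes with $H$, so $U(\epsilon/2)(-1)^KU(\epsilon/2)=(-1)^K$. This is the echo of Refs. [10]. Up to a known sign in each branch, it replaces both gates for all $n$ at once. Different values of $n$ lie in different sectors, and $d$ is affine in $n$. At resonance, Theorem 1 thus holds for any field, including a coherent one, with $n$ its mean photon number.

## IV. Exact Solution – Optimal Protocol

### A. Derivation

We now allow any cavity state and any protocol. Define

$$D(\tau)=\inf\operatorname{spec}\bar K_\tau,\qquad D_\epsilon=\inf_{\tau\ge\epsilon}D(\tau).\tag{10}$$

Complex conjugation reverses $u$ in Eq. (6). Hence $\bar K_\tau$ is a real symmetric matrix in each sector, and $D(\tau)$ is the infimum of $\langle\phi|\bar K_\tau|\phi\rangle$ over real unit vectors $\phi$ in single sectors. These are exactly the vectors to which Eq. (5) applies.

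**Upper bound.** We bound the QFI by the spread of its generator, as in Refs. [1,14]. A free interval of length $\tau$ contributes to $A$ a term unitarily equivalent to $\tau\bar K_\tau$. Only the first and last intervals can be shorter than $\epsilon$, so $(t-2\epsilon)D_\epsilon\le A\le st$. Taking $h$ in Eq. (3) to be the midpoint of this range gives

$$\sqrt{\mathcal F_\epsilon(t)}\le(s-D_\epsilon)\,t+2\epsilon s.\tag{11}$$

To attain this bound we must steer the cavity through the atoms, in the spirit of photon-number feedback [15]. We use rounds of length $\tau_0\ge2\epsilon$, chosen so that $\langle k\pm1|U(\tau_0)|k\rangle\neq0$ for all neighboring basis vectors of all sectors. These amplitudes are countably many nonzero analytic functions of $\tau_0$, so such a choice exists. Fix $\eta>0$.

**Emptying the cavity.** Reset the atoms to $|{\downarrow}\rangle^{\otimes s}$ at the start of each round. The photon distribution then follows a Markov chain that never moves up, and that moves down from every $n\ge1$ with positive probability. From any initial state, the vacuum probability therefore tends to one.

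**Loading a Fock state $|n'\rangle$.** Start from the vacuum and measure $K$ after each round, so that the photon number $n$ is always known. Begin each round with all atoms up if $n<n'$, and all atoms down otherwise. If $n=n'$, also apply the gate (5) in the middle of the round, which returns the cavity exactly to $|n'\rangle$.

This is a Markov chain on $\{0,\dots,n'+s\}$. The state $n'$ is absorbing and can be reached from every other state, so its probability tends to one.

**Loading an entangled state.** Let $\chi=\sum_k\chi_k|j,m_k\rangle|n_k\rangle$ be a unit vector in one sector. Prepare a register in $\sum_k\chi_k|k\rangle_{\rm reg}$ and load $|n_k\rangle$ controlled on $k$. All measurements and resets are performed unitarily with fresh ancillas.

After finitely many rounds the state is within $\eta$ in norm of $\sum_k\chi_k|k\rangle_{\rm reg}|v_k\rangle|n_k\rangle$, for some unit vectors $v_k$ of the atoms and ancillas. The vectors $|k\rangle_{\rm reg}|v_k\rangle$ are orthonormal, so one accessible unitary maps them to $|j,m_k\rangle|\text{blank}\rangle$. This prepares $\chi\otimes|\text{blank}\rangle$ to within $\eta$.

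To unload $\chi$, empty the cavity unitarily. The atoms and ancillas are then within $\eta$ of a known pure state, which we rotate to $|{\downarrow}\rangle^{\otimes s}|\text{blank}\rangle$.

**Lower bound.** Choose $\tau\ge\epsilon$ and a real sector vector $\phi$ with $\langle\phi|\bar K_\tau|\phi\rangle\le D_\epsilon+\eta$. First empty the cavity and reset the atoms, until the purified state is within $\eta$ of $|{\downarrow}\rangle^{\otimes s}|0\rangle$ times a state of systems that are not used again. Then prepare the flag.

- In branch $0$, do nothing. The state $|{\downarrow}\rangle^{\otimes s}|0\rangle$ is stationary and has $K=s$. We compensate its phase at $\delta_0$.
- In branch $1$, load $\chi=U(-\tau/2)\phi$, apply $P_\phi$ with period $\tau$ for as long as time permits, and unload.

Norm errors do not grow under unitary evolution, so $\|W_0\psi-W_1\psi\|\le4\eta$ for every $t$. The time spent off the periodic orbit is bounded independently of $t$. Equation (4) gives

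$$\liminf_{t\to\infty}\frac{\sqrt{\mathcal F_\epsilon(t)}}{t}\ge s-D_\epsilon-O(\eta s).$$

Letting $\eta\to0$ matches Eq. (11).

### B. Results

**Theorem 2.** *For $\kappa=0$, all $s$, $\delta_0$ and $\epsilon>0$, and every initial cavity state,*

$$\lim_{t\to\infty}\frac{\mathcal F_\epsilon(t)}{t^2}=(s-D_\epsilon)^2.\tag{12}$$

The initial photons therefore do not affect the long-time coefficient. The proof of Eq. (11) also permits operations and measurements on the cavity, so direct access to it at the same rate would give no advantage.

### C. Discussion on the Limiting Cases

We now evaluate $D_\epsilon$, keeping $g$ and $\delta=\delta_0$ fixed.

**Fast control.** Cutting an interval into equal pieces writes $\bar K_\tau$ as an average of unitary conjugates of the corresponding operator for one piece. In each sector, its lowest eigenvalue is thus at least that of a piece. In particular, Eq. (10) may be restricted to $\tau\in[\epsilon,2\epsilon]$.

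The bound on $x$ in Sec. III with $n=0$ gives $D(\tau)\le(1+o(1))sg^2\tau^2/12$ as $\tau\to0$.

For the converse, only sectors with $K_0=0$ matter, since $\bar K_\tau\ge1$ in the others. There we write

$$M=\tau H=-\delta\tau K+zT',\qquad z=g\tau\sqrt{p+1}.$$

The hopping amplitudes of $T'=T/\sqrt{p+1}$ lie in $[1,s^{3/2}]$, and the first equals $\sqrt s$. Consider any sequence of intervals and sectors along which $\tau$ and the lowest eigenvalue of $\bar K_\tau$ both tend to zero.

We claim that $z\to0$. Otherwise, after passing to a subsequence and cutting the intervals, we may assume $z\in[z_0,2z_0]$ for some $z_0>0$. By compactness we obtain a limiting matrix $M$ with nonzero hopping amplitudes, and a unit vector $\phi$ with $Ke^{-ivM}\phi=0$ for all $|v|\le\frac12$. Then $|k=0\rangle$ would be an eigenvector of $M$, which is impossible.

Hence $\|M\|=O(z)\to0$, and

$$\bar K_\tau=K-\tfrac1{24}[M,[M,K]]+O(z^4).$$

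Nondegenerate perturbation theory gives the lowest eigenvalue $sz^2/12+O(z^4)$. Since $z\ge g\tau$, we conclude that

$$D_\epsilon=(1+o(1))\,\frac{sg^2\epsilon^2}{12}\qquad(\epsilon\to0).\tag{13}$$

**Many atoms: lower bound on $D_\epsilon$.** We use a positive commutator, following the idea of Mourre [16]. In an arbitrary sector, define

$$\ell_k=3+\sum_{i=1}^k\frac1i,\qquad\alpha_k=\frac{\ell_k}{k+1+p},\qquad B=\sum_{k=0}^{q-1}w_k\alpha_k\big(|k+1\rangle\langle k|-|k\rangle\langle k+1|\big).$$

The matrix $[T,B]$ is real and symmetric. Its only nonzero entries on or above the diagonal are

$$[T,B]_{kk}=2(k+1)(q-k)\ell_k-2k(q-k+1)\ell_{k-1},\qquad[T,B]_{k,k+2}=w_kw_{k+1}(\alpha_k-\alpha_{k+1}).$$

For every $p\ge0$, the two numbers

$$(k+1)(k+2+p)(\alpha_k-\alpha_{k+1})=\frac{(k+1)\ell_k}{k+1+p}-1,$$

$$(k+2)(k+1+p)(\alpha_k-\alpha_{k+1})=\frac{(k+2)\ell_{k+1}}{k+2+p}-\frac{k+2}{k+1}$$

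lie in $[-2,\ell_k-1]$. Since $\ell_k\ge3$, both have modulus at most $\ell_k-1$. Taking their geometric mean gives

$$|[T,B]_{k,k+2}|\le(\ell_k-1)\sqrt{(q-k)(q-k-1)}.$$

For any vector $c$ we have $2\sqrt{(q-k)(q-k-1)}\,|c_kc_{k+2}|\le(q-k)|c_k|^2+(q-k-1)|c_{k+2}|^2$. Thus $[T,B]$ dominates the diagonal matrix with entries $(q-k)\xi_k-(q-k+1)\zeta_k$, where

$$\xi_k=(2k+1)\ell_k+1,\qquad\zeta_0=0,\quad\zeta_1=6,\quad\zeta_k=2k\ell_{k-1}+\ell_{k-2}-1\ \ (k\ge2).$$

The difference $\xi_k-\zeta_k$ equals $4$ for $k=0$, $7$ for $k=1$, and $4+\ell_k-\ell_{k-2}$ for $k\ge2$. It is therefore always at least $4$. Also $\zeta_k\le k(2\ln s+9)$, because $\ell_{k-1}\le\ln s+4$ and $\ell_{k-2}-1\le k$.

With $\Lambda=2\ln s+13$, the diagonal entries are consequently at least $4q-\Lambda k$. Since $K_0\ge(s-q)/2$ and $\Lambda\ge8$, every sector satisfies

$$[T,B]\ \ge\ 4s-\Lambda K.\tag{14}$$

Next, $w_k\alpha_k\le\ell_k\sqrt s$, so both $\|B\|$ and $\|[K,B]\|$ are at most $\Lambda\sqrt s$. We have $g[T,B]=[H,B]+\delta[K,B]$, and the average of $\langle[H,B]\rangle$ over a time $\tau$ has modulus at most $2\|B\|/\tau$. Averaging Eq. (14) over the interval gives

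$$D_\epsilon\ \ge\ \frac{4s}{2\ln s+13}-\Big(\frac2\epsilon+|\delta|\Big)\frac{\sqrt s}{g}.\tag{15}$$

**Many atoms: upper bound on $D_\epsilon$.** Take the sector $p=0$, $q=s$, where $K=k$ and $w_k=(k+1)\sqrt{s-k}$. Since $\|H|k=0\rangle\|=g\sqrt s$, there is a real unit eigenvector $c$ with energy $|E|\le g\sqrt s$. It is stationary, so $D(\tau)\le\sum_kkc_k^2$ for every $\tau$. For $1\le k\le s-1$ its components obey

$$w_kc_{k+1}=w_{k-1}(\gamma_kc_k-c_{k-1}),\qquad\gamma_k=\frac{E/g}{k\sqrt{s-k+1}}+\frac{\delta/g}{\sqrt{s-k+1}}.\tag{16}$$

We use the Turán determinant, a standard tool for such recurrences [17]:

$$S_k=w_k(c_k^2-c_{k-1}c_{k+1})=w_kc_k^2-w_{k-1}\gamma_kc_kc_{k-1}+w_{k-1}c_{k-1}^2 .$$

Eliminating $c_{k-1}$ with Eq. (16) gives

$$S_{k+1}-S_k=\Big(w_{k+1}-\frac{w_k^2}{w_{k-1}}\Big)c_{k+1}^2-w_k(\gamma_{k+1}-\gamma_k)c_kc_{k+1}.\tag{17}$$

The first term is nonpositive because $w_k$ is log-concave.

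Let $L=\lceil\ln s\rceil$ and consider $L\le k\le s-L$ as $s\to\infty$. On this range, each of the two terms of $\gamma_k$ is $O(L^{-1/2})$ and has at most two intervals of monotonicity. Hence the supremum of $|\gamma_k|$ and the total variation of $\gamma_k$ are both $o(1)$. Also $w_k/w_{k-1}=1+O(1/L)$. Therefore, uniformly on the range,

$$S_k=(1+o(1))\,w_k\,(c_k^2+c_{k-1}^2).\tag{18}$$

For large $s$, Eqs. (17) and (18) give $(1-|\gamma_{k+1}-\gamma_k|)S_{k+1}\le S_k$. Multiplying these inequalities shows that $S_l\le(1+o(1))S_k$ whenever $L\le k\le l\le s-L$.

Put $L'=\lceil s/\ln^2s\rceil$. Normalization gives

$$2\ge\sum_{k=L}^{L'}(c_k^2+c_{k-1}^2)\ge(1-o(1))\,S_{L'}\,\frac{\ln s}{\sqrt s}.$$

Hence $S_l\le(2+o(1))\sqrt s/\ln s$ for $L'\le l\le s-L$, and

$$\sum_{k=L'}^{s-L-1}kc_k^2\le\frac12\sum_{l=L'}^{s-L}l\,(c_l^2+c_{l-1}^2)\le(1+o(1))\frac{\sqrt s}{\ln s}\sum_{l=0}^{s-1}\frac1{\sqrt{s-l}}\le(2+o(1))\frac s{\ln s}.$$

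The sites $k<L'$ contribute at most $L'=o(s/\ln s)$.

For the sites $k\ge s-L$, Eq. (18) gives $c_{s-L}^2+c_{s-L-1}^2=O(s^{-1/2})$. There $w_k$ is decreasing, and each step of Eq. (16) multiplies $\max(|c_k|,|c_{k-1}|)$ by at most $(1+|\gamma_k|)w_{k-1}/w_k$. The product of these factors is at most $e^{O(\sqrt L)}\sqrt{L+1}=s^{o(1)}$, so these sites contribute at most $s^{1/2+o(1)}$.

Altogether $D_\epsilon\le(2+o(1))s/\ln s$, which matches Eq. (15). With Eqs. (12) and (13), this proves the following.

**Theorem 3.** *For $\kappa=0$, fixed $g$ and $\delta_0$, and every initial cavity state,*

$$\lim_{t\to\infty}\frac{\mathcal F_\epsilon(t)}{s^2t^2}=\begin{cases}1-\dfrac{g^2\epsilon^2}{6}+o(\epsilon^2),&\epsilon\to0\text{ at fixed }s,\\[3mm]1-\dfrac{4+o(1)}{\ln s},&s\to\infty\text{ at fixed }\epsilon.\end{cases}\tag{19}$$

The constant $4$ is independent of $\epsilon$, $g$ and $\delta_0$. It is attained by holding a stationary state, so gates are needed only for preparation and readout. The logarithm reflects the long delay between the emission pulses of a fully inverted ensemble, known from its semiclassical dynamics [18].

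## V. Exact Solution – Leaky Cavity

### A. Derivation

Let $\kappa>0$, and assume that the initial field has $\langle e^{\nu\hat n}\rangle<\infty$ for some $\nu>0$. Fock, coherent, squeezed and thermal states all qualify. Constants below may depend on the model parameters, $\epsilon$ and the initial field, but not on $t$ or the protocol.

Write $Z(u)=e^{u\mathcal L^\dagger}Z$. The free dynamics preserves each finite-dimensional subspace $R\le r$. If $Z$ commutes with $R$, so does $Z(u)$. All operator relations below may therefore be read block by block.

**Relaxation.** From Eq. (1),

$$\mathcal L^\dagger J=0,\qquad\mathcal L^\dagger R=-\kappa\hat n.\tag{20}$$

In a sector with $r\ge1$, the no-jump Hamiltonian $H'=H-i\kappa\hat n/2$ has no real eigenvalue. Indeed, a corresponding eigenvector would contain no photons and be an eigenvector of $H$. It would have to be $|k=0\rangle$ with $q=r\ge1$, which $w_0>0$ excludes.

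A photon is thus emitted with probability one, and each emission lowers $R$ by one. It follows that $0\le R(u)\le R$ and that $R(u)\to0$ in every block.

**Lower bound.** We use subradiant states [19]. Let $|\Sigma\rangle$ consist of $\lfloor s/2\rfloor$ singlet pairs, with the remaining atom down if $s$ is odd. Both $|\Sigma\rangle$ and $|{\downarrow}\rangle^{\otimes s}$ are annihilated by $J_-$, and their values of $K$ differ by $\lfloor s/2\rfloor$. In an empty cavity their equal superposition evolves unitarily. After a time $u$, a suitable observable of norm one then has slope $\partial\langle Y\rangle=\lfloor s/2\rfloor u$.

For a general field, first wait a time $t_0$ until the cavity is within $\eta$ of the vacuum in trace norm. Then prepare the superposition. The map $\partial e^{u\mathcal L}$ has induced trace norm at most $su$, so

$$\sqrt{\mathcal F}\ge\lfloor s/2\rfloor(t-t_0)-\eta st-st_0.\tag{21}$$

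We now show in three steps that no protocol has a larger long-time coefficient.

**Step 1: the photon distribution has a uniform exponential tail.** A direct computation gives

$$\mathcal L^\dagger e^{\nu\hat n}=e^{\nu\hat n/2}\Big[2g\sinh(\nu/2)\,i(aJ_+-a^\dagger J_-)-\kappa(1-e^{-\nu})\hat n\Big]e^{\nu\hat n/2}.$$

For every $\lambda>0$ we have $i(aJ_+-a^\dagger J_-)\le\lambda\hat n+J_+J_-/\lambda$. Choosing $\lambda$ small gives

$$\mathcal L^\dagger e^{\nu\hat n}\le(C_1-C_2\hat n)e^{\nu\hat n}\le\kappa(C_3-e^{\nu\hat n})$$

with positive constants $C_i$. Operations on the atoms do not change the cavity marginal, and $R\le\hat n+s$. Hence, for all protocols and all times,

$$\langle e^{\nu R}\rangle\le C_*^2 .\tag{22}$$

Consider Hermitian operators $Z=\bigoplus_rZ_r$ that commute with $R$. Each block has dimension at most $2^s$. Those with finite norm

$$\|Z\|_\nu^2=\sum_re^{-\nu r}\operatorname{Tr}Z_r^2$$

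form a real Hilbert space. By Eq. (22), $\|Z\psi\|\le C_*\|Z\|_\nu$ for every purified state $\psi$ that occurs in a protocol.

**Step 2: the photon flux in one interval determines $J_z+J$.** For a real continuous function $f$ on $[0,\epsilon]$, put

$$N_f=\kappa\int_0^\epsilon f(u)\,\hat n(u)\,du,$$

and let $\mathcal O$ be the closure of the space of all $N_f$. We claim that $\hat n(u)\in\mathcal O$ for every $u\ge0$.

On the subspace $R\le r$, the generator $\mathcal L^\dagger$ has norm at most $C(r+1)$, and $e^{u\mathcal L^\dagger}$ is a contraction for $u\ge0$. For complex times, therefore,

$$\|\hat n(u+iv)_r\|\le r\,e^{C(r+1)|v|}.$$

So for any $Z$ of finite norm, the inner product of $Z$ with $\hat n(u)$ extends analytically to the half strip $u>0$, $|v|<\nu/(2C)$. If $Z$ is orthogonal to $\mathcal O$, this function vanishes on $[0,\epsilon]$, and hence for all $u\ge0$. This proves the claim.

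By Eq. (20), $R(u)-R(u')=\kappa\int_u^{u'}\hat n(v)\,dv$ lies in $\mathcal O$. Dominated convergence gives $\|R(u')\|_\nu\to0$ as $u'\to\infty$, so $R(u)\in\mathcal O$. Consequently

$$Q_\tau:=\int_0^\tau(J_z+J)(u)\,du=\int_0^\tau\big[R(u)-\hat n(u)\big]du\ \in\ \mathcal O .$$

Fix $\eta>0$. The set $\{Q_\tau:\epsilon\le\tau\le2\epsilon\}$ is compact. We can thus choose functions $f_\tau$ from a finite family, and hence uniformly bounded, such that

$$\|N_{f_\tau}-Q_\tau\|_\nu\le\eta\qquad(\epsilon\le\tau\le2\epsilon).\tag{23}$$

We extend each $f_\tau$ by zero beyond $\epsilon$.

**Step 3: bounding the QFI.** We follow the purification method for adaptive protocols [3,13,20]. Cut the free evolution into pieces with lengths $\tau\in[\epsilon,2\epsilon]$, apart from at most two shorter end pieces. Purify each piece by its record of emission times $u_1<\dots<u_l$, using the isometry

$$(V\psi)(u_1,\dots,u_l)=\kappa^{l/2}\,e^{-iH'(\tau-u_l)}\,a\cdots a\,e^{-iH'u_1}\psi .$$

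Duhamel's formula gives $\|\partial V\|\le s\tau$ and

$$-iV^\dagger\partial V=\int_0^\tau K(u)\,du=\tau\Big(\frac s2+J\Big)-Q_\tau .$$

The spectrum of $J$ has width $\lfloor s/2\rfloor$. Let $j_0$ be its midpoint. In Eq. (3) we take $h$ to be the sum, over the full-length pieces, of the record observables

$$h_\tau=\tau\Big(\frac s2+j_0\Big)-\sum_{i=1}^lf_\tau(u_i).$$

The mean emission rate at time $u$ is given by $\kappa\hat n(u)$, so $V^\dagger h_\tau V=\tau(s/2+j_0)-N_{f_\tau}$. Projecting onto the range of $V$ and its complement, we obtain

$$(\partial-ih_\tau)V=iV\beta+V_\perp,\qquad V^\dagger V_\perp=0,\qquad\beta=\tau(J-j_0)+N_{f_\tau}-Q_\tau .$$

Let $\psi$ be the state entering the piece. Equations (22) and (23) give

$$\|\beta\psi\|\le\tfrac12\lfloor s/2\rfloor\tau+\eta C_*.$$

The number of emissions in a piece is at most the initial value of $R$. Thus Eq. (22) also gives $\|V_\perp\psi\|\le\|(\partial-ih_\tau)V\psi\|\le C_\eta$, for a constant $C_\eta$ depending on $\eta$.

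By the product rule, $(\partial-ih)\Psi$ contains one $\beta$ term and one $V_\perp$ term for each of at most $t/\epsilon$ full-length pieces. The $V_\perp$ terms are mutually orthogonal. To see this, compare two of them just after the later of their two pieces. The earlier term lies in the range of that piece's $V$, the later term is orthogonal to that range, and all subsequent maps are isometries.

Each short end piece adds at most $s\epsilon$ to the norm. Therefore

$$\sqrt{\mathcal F_\epsilon(t)}\le\lfloor s/2\rfloor\,t+\frac{2\eta C_*}{\epsilon}\,t+2C_\eta\sqrt{t/\epsilon}+4s\epsilon.\tag{24}$$

### B. Results

Letting first $t\to\infty$ and then $\eta\to0$ in Eqs. (21) and (24) proves the following.

**Theorem 4.** *For every $\kappa>0$, $\epsilon>0$, $s$ and $\delta_0$, and every initial field with $\langle e^{\nu\hat n}\rangle<\infty$ for some $\nu>0$,*

$$\lim_{t\to\infty}\frac{\mathcal F_\epsilon(t)}{t^2}=\Big\lfloor\frac s2\Big\rfloor^2.\tag{25}$$

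For $s\ge2$, Heisenberg scaling in both $s$ and $t$ therefore survives leakage. No code or decoupling sequence run at a finite rate has a larger long-time coefficient than the passive subradiant superposition. For three atoms and fast control, the optimum drops from nearly $9t^2$ to $t^2$ as soon as $\kappa>0$.

The fast-control criteria of Refs. [6–9] do not detect this drop, because they let $\epsilon\to0$ at fixed $t$. In that order of limits, parity kicks average the coupling away.

## VI. Conclusion

We have shown that Heisenberg scaling in the Tavis–Cummings model can be kept indefinitely at a finite correction rate, with no many-photon approximation. We have also found its optimal coefficient: $(s-D_\epsilon)^2$ for a lossless cavity and $\lfloor s/2\rfloor^2$ for a leaky one. The deficit $D_\epsilon$ is asymptotic to $sg^2\epsilon^2/12$ for fast control and to $2s/\ln s$ for many atoms.

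The results assume ideal instantaneous operations, noiseless ancillas and a prior value of the detuning. Theorem 1 holds after every round, whereas Theorems 2–4 are long-time limits for which we have not bounded the rate of convergence. That rate, and the case of a cavity coupled to a reservoir at nonzero temperature, remain open.
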